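\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\half}{\frac12}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\ua}{{\underline\alpha}}
\newcommand{\ub}{{\underline\beta}}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\KW}{KW}
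\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Tor}{Tor}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{maintheo*}{Main Theorem}
\newtheorem*{halftheo*}{Halving Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{nota}[theo]{Notation}

\title{Witt groups of quotients of vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Witt groups modulo torsion of all projective GIT quotients of a
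vector space by a connected reductive group acting freely on the semistable
locus, for all shifts and twists. The answer is the cohomology of an explicit
complex of invariant polynomials, which also gives the twisted Betti numbers of
the real locus. For quiver moduli with even dimension vector and even framing, we
determine the Witt ring integrally, over any regular base. It is the Witt ring of
the base tensored with the Chow ring of the moduli space of half the size.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A Grassmannian is a homogeneous variety, and it is also the quotient of a vector
space by a reductive group. Since Balmer and Calm\`es computed its Witt
groups~\cite{BC}, the subject has mostly followed the first description. The
second one leads to a large family of varieties, which contains the smooth
projective toric varieties, the fine moduli spaces of quiver representations and
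the moduli spaces of weighted configurations of linear subspaces. Their cohomology
and their Chow rings have been known since the work of Kirwan~\cite{Kirwan} and of
Ellingsrud and Str{\o}mme~\cite{ES}. For a general non-abelian group there was, as
far as we know, no formula even for the ranks of their Witt groups. We give one
here.

\begin{maintheo*}[See Thm.\,\ref{main_thm}]
Let $X$ be a smooth projective scheme over $\bbZ[\half]$, $\bbQ$ or $\bbR$.
Suppose that $X_\bbR=V^{\sst}/\bG$, where $V$ is a representation of a connected
reductive group $\bG$ which acts freely on the locus $V^{\sst}$ of semistable
points for some character~$\theta$. Let $L$ be a line bundle on~$X$.

Then the Betti numbers $b_j(L)$ of $X(\bbR)$, with real coefficients twisted
by~$L$, are the dimensions of the cohomology groups of an explicit complex of
invariant polynomials, the ``Pfaffian complex''. For every regular noetherian
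separated base $S$ of finite Krull dimension, we have
$$
\W^i(X_S,L)\otimes\bbQ\ \cong\ \bigoplus_j\big(\W^{i-j}(S)\otimes\bbQ\big)^{b_j(L)}.
$$
\end{maintheo*}

Let us describe the complex, assuming for simplicity that $H^1(\bbR,\bG)$ is
trivial. Let $K$ be a maximal compact subgroup of $\bG(\bbR)$. Cut the Weyl
chamber into simplicial cones on which each weight of $V$ has constant sign, and
keep the cones on which $\theta\geq0$. A cone $\sigma$ has a centralizer
$K_\sigma\subset K$, which acts on the sum $V_\sigma$ of the weight spaces that
are non-positive on~$\sigma$. The complex has one term for each cone,
$$
\big(\Sym(\fk_\sigma^\vee)\otimes\det V_\sigma\otimes\chi\big)^{K_\sigma},
$$
where $\chi$ is a sign character determined by~$L$. To go from a face $\tau$ to
the cone $\sigma$, one restricts the polynomial and multiplies it by the Pfaffian
of $V_\tau/V_\sigma$. Corollary~\ref{quiver_cor} writes this out for all fine
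moduli spaces of acyclic quivers. For a Grassmannian, the cohomology can be read
off a Koszul complex, and its dimension is the number of even Young diagrams
(Example~\ref{Gr_exa}).

The Main Theorem says nothing about torsion. Our second result is integral, but it
applies to a smaller family. It shows that the diagrams made of $2\times2$ blocks
in~\cite{BC} reflect a property of all acyclic quivers and all stability
conditions.

\begin{halftheo*}[See Thm.\,\ref{half_thm}]
Let $X$ be the moduli space of representations of an acyclic quiver with dimension
vector $2d$ and framing $2n$, for a generic stability condition. Let $Y$ be the
moduli space with dimension vector $d$ and framing $n$, for the same condition.
Over any regular noetherian separated $\bbZ[\half]$-scheme $S$ of finite Krull
dimension, there is a ring isomorphism
$$
\W^*(X_S)\ \cong\ \W^*(S)\otimes\CH^*(Y).
$$
\end{halftheo*}

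The same proof shows that every odd-dimensional fine moduli space of an acyclic
quiver has a twist for which all Witt groups vanish (Corollary~\ref{vanish_cor}).

\smallbreak

Here is how this relates to earlier work. On the homogeneous side, Witt groups have
been studied for quadrics~\cite{Xie}, spinor varieties~\cite{HMX} and other flag
varieties \cite{CF,Zibrowius}, and Witt-sheaf cohomology is known for flag
varieties of type~A \cite{HMW}. For a quiver with one vertex, over a field, the
Halving Theorem is part of Wendt's oriented Schubert calculus~\cite{Wendt}. Its
topological counterpart for even flag manifolds is due to Feh\'er and
Matszangosz~\cite{FM}. When $\bG$ is a split torus, the Betti numbers of $X(\bbR)$
are given by the formula of Suciu and Trevisan~\cite{ST}, refined by Choi and
Park~\cite{CP}. The Main Theorem is a non-abelian version of that formula. For
non-abelian groups, Baird and Heydari~\cite{BH} developed a real form of Kirwan's
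theory, with coefficients in $\bbZ/2$.

The obstacle to going further is the one found in~\cite{BC}. Kirwan's method
removes the unstable strata from $V$ one at a time, and it works because all
connecting homomorphisms vanish. For Witt groups, and for the rational cohomology
of real points, they do not vanish. We avoid computing them. The moment map
presents $X(\bbR)$ as the quotient by $K$ of an intersection of real quadrics.
Following an idea of Agrachev \cite{Agrachev,AL}, we replace this intersection by
the family of non-positive eigenspaces of the quadrics in the linear system. Modulo
$K$, this family lives over the Weyl chamber, and its pieces are related by
restriction maps only, with no push-forwards. The Gaussian Thom forms of Mathai and
Quillen~\cite{MQ} are compatible with restriction as differential forms, not only
in cohomology. So there are no higher differentials.

\smallbreak

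The paper is organized as follows. Section~\ref{complex_sec} defines the Pfaffian
complex and Section~\ref{quadric_sec} identifies its cohomology.
Sections~\ref{char_sec} and~\ref{HN_sec} prepare the Halving Theorem and are
independent of the first two. Both theorems are proved in Section~\ref{main_sec}.
Section~\ref{final_sec} contains applications.

\section{The Pfaffian complex}
\label{complex_sec}

\begin{nota}
\label{group_not}
Let $\bG$ be a connected reductive group over $\bbR$, not necessarily split. Let
$K$ be a maximal compact subgroup of $\bG(\bbR)$ and $\fg=\fk\oplus\fp$ the Cartan
decomposition. Let $\fa\subset\fp$ be a maximal abelian subspace and
$\fa^+\subset\fa$ a closed Weyl chamber. Every $K$-orbit in $\fp$ meets $\fa^+$ in
exactly one point. The stabilizer $K_\xi$ of $\xi\in\fa^+$ depends only on the set
of restricted roots vanishing at $\xi$, and it grows with this set. See
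\cite[Ch.\,VII]{Knapp}.

Let $V$ be a real representation of $\bG$. We fix a $K$-invariant scalar product
on $V$ for which $\fp$ acts by symmetric operators. For $\xi\in\fp$, let $V_\xi$
be the sum of the eigenspaces of $\xi$ with eigenvalue $\leq0$. Let
$\theta:\bG\to\Gm$ be a character. We also write $\theta$ for its differential,
which vanishes on $\fk$ and is $K$-invariant on~$\fp$.
\end{nota}

\begin{defi}
An \emph{adapted fan} is a finite simplicial fan $\Sigma$ with support $\fa^+$
such that every restricted root, and every weight of $\fa$ on $V$, has constant
sign ($+$, $0$ or $-$) on the relative interior $\sigma^\circ$ of each cone
$\sigma$. We set
$$
\Sigma^\theta=\{\sigma\in\Sigma\mid\theta\geq0\text{ on }\sigma\},
\qquad K_\sigma=K_\xi,\qquad V_\sigma=V_\xi\qquad(\xi\in\sigma^\circ).
$$
\end{defi}

Adapted fans exist: cut $\fa^+$ by the kernels of the weights and by coordinate
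hyperplanes, and triangulate. We fix one and we order its rays. The set
$\Sigma^\theta$ is a subfan, which contains the zero cone. If $\tau$ is a face of
$\sigma$, then $K_\sigma\subset K_\tau$ and $V_\sigma\subset V_\tau$.

\begin{nota}
Let $U$ be a Euclidean representation of dimension $m$ of a compact Lie group~$H$.
Then $H$ acts on the line $\det U$ by a sign character, and the square of this
line is canonically trivial. The Pfaffian of the action of $\fh$ is an element
$$
\Pf_U\in\big(\Sym^{m/2}(\fh^\vee)\otimes\det U\big)^H.
$$
It is $1$ for $m=0$, and it is $0$ for $m$ odd. We have
$\Pf_{U\oplus U'}=\Pf_U\cdot\Pf_{U'}$.
\end{nota}

\begin{defi}
\label{complex_def}
Let $\chi:K\to\{\pm1\}$ be a character, viewed as a real line. For
$\sigma\in\Sigma$, put
$$
A_\sigma=\big(\Sym(\fk_\sigma^\vee)\otimes\det V_\sigma\otimes\chi\big)^{K_\sigma}.
$$
A polynomial of degree $j$ in $A_\sigma$ is given the \emph{weight}
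$2j+\dim V_\sigma$. For a face $\tau$ of $\sigma$, define
$$
\rho_{\sigma\tau}:A_\tau\longrightarrow A_\sigma,\qquad
f\longmapsto\Pf_{V_\tau/V_\sigma}\cdot f|_{\fk_\sigma}.
$$
These maps preserve the weight, and they are transitive because the Pfaffian is
multiplicative. The \emph{Pfaffian complex} $C(\chi)=C(\bG,V,\theta;\chi)$ is
$$
C^r(\chi)=\bigoplus_{\sigma\in\Sigma^\theta,\ \dim\sigma=r}A_\sigma\qquad(r\geq0).
$$
Its differential has component $(-1)^m\rho_{\sigma\tau}$ when $\tau$ is obtained
from $\sigma$ by deleting the $m$-th ray. An element of weight $q$ in $C^r(\chi)$
has \emph{total degree} $r+q$, and $H^i(C(\chi))$ denotes cohomology in total
degree~$i$.
\end{defi}

In each weight, $C(\chi)$ is a bounded complex of finite-dimensional vector
spaces.

\section{Real quadrics and Thom forms}
\label{quadric_sec}

Keep Notation~\ref{group_not} and consider the level set of the moment map
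$$
Z=\{v\in V\mid\langle\xi v,v\rangle=\theta(\xi)\text{ for all }\xi\in\fp\}.
$$
For a locally compact $K$-space $T$, we write $H^i_{K,c}(T;\chi)$ for
$H^i_c((T\times E)/K;\chi)$, where $E$ is a compact manifold with a free
$K$-action which is highly connected compared to~$i$. The goal of this section is
the following statement. It requires neither smoothness nor compactness of~$Z$.

\begin{theo}
\label{level_thm}
For all $i$, we have
$H^i_{K,c}(Z;\chi\otimes\det\fp)\cong H^{i+\dim\fp}(C(\chi))$.
\end{theo}

Consider the $K$-stable subsets $T''\subset T'\subset T$ of $V\times\fp$ given by
\begin{align*}
T&=\{(v,\xi)\mid\langle\xi v,v\rangle\leq\theta(\xi)\},\\
T'&=\{(v,\xi)\mid v\in V_\xi,\ \theta(\xi)\geq0\},\\
T''&=\{(v,\xi)\mid v\in V_\xi,\ \xi\in K\cdot\sigma
\text{ for some }\sigma\in\Sigma^\theta\}.
\end{align*}
They are closed, because $V_\xi$ is the kernel of the positive part of the
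symmetric operator $\xi$, which depends continuously on~$\xi$. The set $T$ also
contains $Z\times\fp$ as a closed subset.

\begin{lemm}
\label{dual_lem}
The restriction maps from $H^*_{K,c}(T;\chi)$ to $H^*_{K,c}(Z\times\fp;\chi)$ and
to $H^*_{K,c}(T'';\chi)$ are isomorphisms.
\end{lemm}

\begin{proof}
Call a locally compact space \emph{negligible} if its compactly supported real
cohomology vanishes. The empty set is negligible, and so is the product of any
space with a half-open interval. By proper base change, a space is negligible if
it admits a map with negligible fibres. For the same reason, $H^*_{K,c}(-;\chi)$
vanishes on negligible $K$-spaces. So it is enough to show that the following
three complements are negligible.

\smallbreak
\emph{The space $T\smallsetminus(Z\times\fp)$.} It maps to $V\smallsetminus Z$. For
$v\notin Z$, the linear form $\xi\mapsto\langle\xi v,v\rangle-\theta(\xi)$ is not
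zero. The fibre over $v$ is therefore a closed half-space of~$\fp$.

\smallbreak
\emph{The space $T\smallsetminus T'$.} It maps to $\fp$. Fix $\xi$ and write
$v=v_++v_0+v_-$ according to the signs of the eigenvalues of~$\xi$. If
$\theta(\xi)\geq0$, the fibre over $\xi$ is defined by
$$
0<\langle\xi v_+,v_+\rangle\leq\theta(\xi)-\langle\xi v_-,v_-\rangle .
$$
For fixed $(v_0,v_-)$ this set is empty or a punctured closed ball. If
$\theta(\xi)<0$, the fibre is defined by
$$
-\langle\xi v_-,v_-\rangle\geq\langle\xi v_+,v_+\rangle-\theta(\xi),
$$
and the right-hand side is positive. For fixed $(v_+,v_0)$ this set is empty or
the complement of an open ball. All these sets are negligible.

\smallbreak
\emph{The space $T'\smallsetminus T''$.} It is stratified by the finitely many
spaces
$$
\big(\sigma^\circ\cap\{\theta\geq0\}\big)\times\big(K\times_{K_\sigma}V_\sigma\big),
\qquad\sigma\in\Sigma\smallsetminus\Sigma^\theta .
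$$
Here $\theta$ takes a negative value on $\sigma^\circ$. So the first factor is
empty or homeomorphic to a closed half-space.
\end{proof}

Let $H$ be a closed subgroup of $K$ acting on a compact manifold $M$, and let $F$
be an $H$-stable closed submanifold. We write $\Omega_H(M,F)$ for the relative
Cartan complex with coefficients in~$\chi$. It consists of the elements of
$\big(\Sym(\fh^\vee)\otimes\Omega^*(M)\otimes\chi\big)^H$ which restrict to zero
on~$F$. Let $S^U=U\cup\{\infty\}$ denote the sphere attached to a Euclidean space
$U$, and set
$$
B_\sigma=K\times_{K_\sigma}S^{V_\sigma},\qquad
F_\sigma=K\times_{K_\sigma}\{\infty\}.
$$
For a face $\tau$ of $\sigma$, the inclusions $K_\sigma\subset K_\tau$ and
$V_\sigma\subset V_\tau$ give a smooth $K$-map
$(B_\sigma,F_\sigma)\to(B_\tau,F_\tau)$.

\begin{lemm}
\label{total_lem}
The groups $H^*_{K,c}(T'';\chi)$ are computed by the total complex of
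$\bigoplus_{\sigma\in\Sigma^\theta}\Omega_K(B_\sigma,F_\sigma)$. Here $\sigma$
lies in column $\dim\sigma$, and the horizontal differential is the alternating
sum of the pull-back maps.
\end{lemm}

\begin{proof}
Choose a generator of each ray. For $\sigma\neq0$, let $\Delta_\sigma$ be the
simplex spanned by the generators in~$\sigma$. The pairs $(B_\sigma,F_\sigma)$
with $0\neq\sigma\in\Sigma^\theta$ form a pair of semi-simplicial compact
$K$-manifolds, augmented to $(B_0,F_0)=(S^V,\infty)$. Let $(|B|,|F|)$ be its
geometric realization. The maps
$$
\Delta_\sigma\times B_\sigma\longrightarrow S^V\times\fp,\qquad
(\xi,[k,v])\longmapsto(kv,k\xi)
$$
glue to a continuous map on $|B|$. It is injective, because $k\xi$ determines
$\xi\in\fa^+$, hence the cone $\sigma$ with $\xi\in\sigma^\circ$ and the coset
$kK_\sigma$. As $|B|$ is compact, it is an embedding. Rescaling $\xi$ now
identifies $T''$ with the mapping cylinder of $|B|\to S^V$, from which one has
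removed the end $|B|$ and the mapping cylinder of $|F|\to\{\infty\}$.

Apply $(-\times E)/K$. By the simplicial de Rham theorem \cite[Ch.\,6]{Dupont},
the compactly supported cohomology of $(T''\times E)/K$ is computed by the total
complex of the relative de Rham complexes of the pairs
$\big((B_\sigma\times E)/K,(F_\sigma\times E)/K\big)$. Fix a connection on
$E\to E/K$. It gives a Chern--Weil map from the Cartan complex of any pair of
$K$-manifolds to the corresponding de Rham complex. This map is natural in the
pair, and it is an isomorphism on cohomology in a range which grows with the
connectivity of $E$; see~\cite{GS}. The result follows.
\end{proof}

\begin{lemm}
\label{formal_lem}
There are quasi-isomorphisms
$$
\Omega_K(B_\sigma,F_\sigma)\longrightarrow
\Omega_{K_\sigma}(S^{V_\sigma},\infty)\longleftarrow A_\sigma
$$
which commute strictly with the maps associated to inclusions of faces. Here
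$A_\sigma$ is graded by weight and has zero differential.
\end{lemm}

\begin{proof}
The left-hand map restricts forms to the fibre over the base point of $K/K_\sigma$
and polynomials to $\fk_\sigma$. It induces the usual induction isomorphism in
equivariant cohomology, and it is compatible with faces.

For a Euclidean space $U$ of dimension $m$, let $\Theta_U$ be the Mathai--Quillen
form \cite{MQ}, \cite[Ch.\,7]{GS}. It is a closed $\mathrm O(U)$-equivariant form
of degree $m$ on $U$, with values in $\det U$, and it has the following
properties.
\begin{enumerate}[\indent(i)]
\item It is the product of $e^{-|u|^2}$ and of a form with polynomial
coefficients, and its integral over $U$ is~$1$.
\item Over $\mathrm O(U)\times\mathrm O(U')$ we have
$\Theta_{U\oplus U'}=\Theta_U\wedge\Theta_{U'}$.
\item Its restriction to the origin is $c^{m/2}\Pf_U$, for a universal non-zero
constant~$c$.
\end{enumerate}
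By (i), $\Theta_U$ extends smoothly by zero to $S^U$ and represents the Thom class.
So the map sending a polynomial $f\in A_\sigma$ of degree $j$ to
$c^jf\cdot\Theta_{V_\sigma}$ is a quasi-isomorphism, by the Thom isomorphism for
the group $K_\sigma$. This is the right-hand map. If $\tau$ is a face of $\sigma$,
then $V_\tau\cong V_\sigma\oplus V_\tau/V_\sigma$ as Euclidean representations of
$K_\sigma$. By (ii) and (iii), we get an equality of $K_\sigma$-equivariant forms
$$
\Theta_{V_\tau}|_{V_\sigma}
=c^{\dim(V_\tau/V_\sigma)/2}\,\Pf_{V_\tau/V_\sigma}\cdot\Theta_{V_\sigma}.
$$
This says that restriction of forms corresponds to $\rho_{\sigma\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{level_thm}]
The Thom isomorphism identifies $H^i_{K,c}(Z;\chi\otimes\det\fp)$ with
$H^{i+\dim\fp}_{K,c}(Z\times\fp;\chi)$. By Lemma~\ref{dual_lem}, this is
$H^{i+\dim\fp}_{K,c}(T'';\chi)$. By Lemma~\ref{formal_lem}, the total complex of
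Lemma~\ref{total_lem} is quasi-isomorphic to $C(\chi)$.
\end{proof}

\section{Characteristic classes in even rank}
\label{char_sec}

From now on, $S$ is a regular noetherian separated $\bbZ[\half]$-scheme of finite
Krull dimension. Witt groups of smooth $S$-schemes are represented by an
$\eta$-periodic ring spectrum $\KW$ in the motivic stable homotopy category
$\SH(S)$ \cite{Hornbostel}. By d\'evissage,
\begin{equation}
\label{rep_eq}
\W^i(U,L)=\big[\Sigma^{-2,-1}\Th_U(L),\Sigma^{i,0}\KW\big].
\end{equation}

In this section and the next, a \emph{stack} is a quotient $[U/H]$. Here $H$ is a
product of general linear groups or of standard parabolic subgroups of these, and
$U$ is an $H$-stable open subscheme of a representation of $H$ over~$S$. We define
its Witt groups by applying \eqref{rep_eq} to the Borel construction. When the
stack is a scheme, these are its usual Witt groups. We use the following standard
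properties, for which we refer to \cite{AnanSL} in the case of schemes and to
\cite{KR,DAngelo} for their extension to stacks.
\begin{enumerate}[\indent(W1)]
\item Pull-back along an affine bundle is an isomorphism. In particular, a
parabolic subgroup and its Levi subgroup have the same Witt groups.
\item A smooth closed substack $\iota:\mathcal Z\hookrightarrow\mathcal X$, with
normal bundle $N$ of rank $c$, gives a long exact sequence
$$
\cdots\to\W^{i-c}(\mathcal Z,L\otimes\det N)\xrightarrow{\iota_*}\W^i(\mathcal X,L)
\to\W^i(\mathcal X\smallsetminus\mathcal Z,L)\to\cdots
$$
and $\iota^*\iota_*$ is multiplication by the Euler class $e(N)$.
\item Euler classes are multiplicative in short exact sequences. If $\iota$ is the
zero locus of a transverse section of $E$, then $\iota_*(1)=e(E)$. In particular
$e(E)=0$ if $E$ has a nowhere vanishing section.
\item Projective morphisms have functorial push-forwards, which satisfy transverse
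base change and the projection formula.
\end{enumerate}
We identify twists which differ by a square. The choices involved only change
classes by units (compare \cite[\S\,3]{BC}), and we write $x\doteq x'$ when $x$ and
$x'$ differ by multiplication by a unit of~$\W^0$.

\begin{nota}
Put $H_a=\bbZ[y_1,\dots,y_a]^{\mathfrak S_a}$. Let $R=\bigoplus_{j\geq0}R_j$ be a
graded abelian group with each $R_j$ finitely generated. For an abelian group $W$,
put $W\hot R=\prod_jW\otimes R_j$. This is right exact in $R$, and
$(W\hot R)\hot R'=W\hot(R\otimes R')$.
\end{nota}

The next result goes back to Ananyevskiy~\cite{AnanPB} and Levine
\cite[Thm.\,4.1]{Levine}. Over a general base it is due to Haution~\cite{Haution}.

\begin{theo}
\label{BGL_thm}
Let $\cY$ be a stack and $M$ a line bundle on~$\cY$.
\begin{enumerate}[\indent(a)]
\item $\W^*(\cY\times B\GL_{2a+1},M\boxtimes\det)=0$.
\item $\W^*(\cY\times B\GL_{2a},M)=\W^*(\cY,M)\hot H_a$. After pull-back to
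$(B\GL_2)^a$, the variable $y_j$ is the Pontryagin class of the $j$-th tautological
bundle $U_j$. It has shift $0$ modulo $4$, and
$y_j\doteq e(U_j)^2\doteq e(U_j^\vee)^2$.
\end{enumerate}
\end{theo}

In \cite{Haution} this is stated for $\cY$ equal to the base and $M$ trivial. Since
the base can be any smooth $S$-scheme, it identifies the corresponding function
spectra in $\SH(S)$. The statement for all $\cY$ and $M$ follows.

\begin{lemm}
\label{Euler_lem}
Let $E$ and $F$ be the tautological bundles on $B\GL_{2a}\times B\GL_{2b}$, with
variables $y_1,\dots,y_a$ and $z_1,\dots,z_b$. Then
$e(\Hom(E,F))\doteq\prod_{i,j}(z_j-y_i)$.
\end{lemm}

\begin{proof}
Suppose first that $a=b=1$. The Euler class is a power series in $y$ and $z$. It
vanishes for $y=z$, since $\Hom(E,E)$ has a nowhere vanishing section. So it equals
$u(y,z)(z-y)$ for some power series~$u$. Taking $E$ trivial gives
$u(0,z)z\doteq e(F)^2\doteq z$. Hence $u$ is a unit.

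In general, pull back to $(B\GL_2)^{a+b}$. By (W3), the Euler class becomes
$u\prod(z_j-y_i)$ for a unit~$u$. The product is not a zero divisor, so $u$ is
invariant under $\mathfrak S_a\times\mathfrak S_b$, and so is its inverse.
\end{proof}

\begin{nota}
\label{partial_not}
Define $\partial:H_a\otimes H_b\to H_{a+b}$ by
$$
\partial(f)=\sum_{w\in\mathfrak S_{a+b}/\mathfrak S_a\times\mathfrak S_b}
w\Big(f\Big/\prod_{i\leq a<j}(y_j-y_i)\Big).
$$
This is the push-forward in Chow rings for the universal Grassmann bundle of
$a$-planes in a bundle of rank $a+b$. Thus $H_a\otimes H_b$ is a finite free
$H_{a+b}$-module, on which $(f,g)\mapsto\partial(fg)$ is a perfect pairing. We also
write $\partial$ for tensor products and composites of such maps. These are the
push-forwards for flag bundles.
\end{nota}

\begin{lemm}
\label{push_lem}
Let $G$ be a product of general linear groups and $P$ a standard parabolic subgroup
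all of whose blocks have even size. Let $\pi:BP\to BG$ be the projection. There is
a unit $u\in\W^0(BP)$ such that $\pi_*(f)=\partial(uf)$ for all
$f\in\W^*(\cY\times BP,M)$ and all $\cY$ and~$M$.
\end{lemm}

\begin{proof}
The map $\pi$ is a tower of Grassmann bundles. By (W4) and the linearity of
$\partial$, we may assume that $G=\GL_{2a+2b}$ and that $P$ has two blocks, of
sizes $2a$ and $2b$. Since $H_a\otimes H_b$ is finite free over $H_{a+b}$, base
change and the projection formula further reduce us to $\cY=S$ and to shift~$0$.

The relative dimension of $\pi$ is $4ab$ and its relative canonical bundle is a
square. So $\pi_*$ is a $\W^0(BG)$-linear map $\W^0(BP)\to\W^0(BG)$. As the pairing
of Notation~\ref{partial_not} is perfect, we have $\pi_*(f)=\partial(uf)$ for
some~$u$. It remains to see that the constant term $u(0)\in\W^0(S)$ is a unit.

Let $E$ be the tautological subbundle and take $f=e(\Hom(E,\cO^{2b}))$. Then
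$f=u'\cdot(y_1\cdots y_a)^b$ for a unit~$u'$. On the fibre $\Gr(2a,2a+2b)$, the
bundle $\Hom(E,\cO^{2b})$ has a transverse section whose zero locus is a single
$S$-point. By (W3) and (W4), the constant term of $\pi_*(f)$ is therefore a unit.
On the other hand, $\partial$ lowers degrees by $ab$ and sends $(y_1\cdots y_a)^b$
to $\pm1$. So this constant term is $\pm u(0)u'(0)$.
\end{proof}

\section{Harder--Narasimhan strata}
\label{HN_sec}

Let $Q$ be a quiver without oriented cycles, with vertex set $I$ and with $a_{ij}$
arrows from $i$ to~$j$. Fix $n\in\bbN^I$, $\theta\in\bbZ^I$ and $c\in\bbZ$. For
$f\in\bbN^I$, put $\theta(f)=\sum\theta_if_i$ and $|f|=\sum f_i$.

\begin{defi}
\label{stack_def}
Let $s\in\{1,2\}$. Let $Q^{(s)}$ be obtained from $Q$ by adding a vertex $\infty$
and $sn_i$ arrows from $\infty$ to each~$i$. We only consider dimension vectors
$\alpha=(f,\epsilon)$ with $f\in\bbN^I$ and with $\epsilon\in\{0,1\}$ at the
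vertex~$\infty$. Let $V^{(s)}_\alpha$ be the vector space of representations of
$Q^{(s)}$ of dimension $\alpha$, and put
$$
G_f=\prod_{i\in I}\GL_{f_i},\qquad\fM^{(s)}_\alpha=[V^{(s)}_\alpha/G_f],\qquad
\mu_s(\alpha)=\frac{s\epsilon c-\theta(f)}{|f|+s\epsilon}\,.
$$
A representation is \emph{semistable} if no non-zero subrepresentation has larger
slope $\mu_s$. This defines an open substack $\fM^{(s),\sst}_\alpha$. We denote the
tautological bundles by $E_i$. We call $\alpha$ \emph{even} if $f\in2\bbN^I$. In
that case its \emph{half} is $(f/2,\epsilon)$.
\end{defi}

A \emph{type} for $\alpha$ is a sequence $\ua=(\alpha^1,\dots,\alpha^t)$ of
non-zero dimension vectors $\alpha^k=(f^k,\epsilon^k)$, with sum $\alpha$ and with
strictly decreasing slopes. Note that $\mu_2(2f,\epsilon)=\mu_1(f,\epsilon)$. So if
$\alpha$ is even with half $\beta$, then halving is a bijection between the types
for $\alpha$ with $s=2$ all of whose terms are even and the types for $\beta$ with
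$s=1$.

\begin{rema}
\label{HN_rem}
We recall the Harder--Narasimhan stratification \cite[\S\,3]{Reineke}, dropping $s$
from the notation. A type $\ua$ determines a standard flag, with graded pieces
$E^k_i$. Let $P_\ua\subset G_f$ be its stabilizer and $V^+_\ua\subset V_\alpha$ the
subspace of representations preserving it. We get a projective morphism
$$
p_\ua:[V^+_\ua/P_\ua]\longrightarrow\fM_\alpha .
$$
Let $\fM_\ua$ be the open substack of the source where all graded pieces are
semistable. By (W1), it has the same Witt groups as $\prod_k\fM^{\sst}_{\alpha^k}$.

Choose a total order on the types which refines the order of their polygons. Its
first element is $(\alpha)$. The representations whose Harder--Narasimhan type is
at most $\ua$ form an open substack $\fM_{\leq\ua}$. Over it, $p_\ua$ restricts to
a closed immersion $\fM_\ua\hookrightarrow\fM_{\leq\ua}$, with complement
$\fM_{<\ua}$. This holds over any base. Indeed, a filtration of type $\ua$ is the
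Harder--Narasimhan filtration unless the latter has a strictly higher polygon.
Moreover, a Harder--Narasimhan filtration has no infinitesimal deformations inside
a fixed representation, since there are no non-zero maps from a graded piece to a
later one. The normal bundle $N_\ua$ fits in an exact sequence
\begin{equation}
\label{normal_eq}
0\longrightarrow\Lie G_f/\Lie P_\ua\longrightarrow V_\alpha/V^+_\ua
\longrightarrow N_\ua\longrightarrow0 .
\end{equation}
As representations of the Levi subgroup, the first two terms are
\begin{equation}
\label{terms_eq}
\bigoplus_{k<l}\bigoplus_i\Hom(E^k_i,E^l_i)\quad\text{and}\quad
\bigoplus_{k<l}\Big(\bigoplus_{i,j}\Hom(E^k_i,E^l_j)^{a_{ij}}\oplus
\bigoplus_j(E^l_j)^{sn_j\epsilon^k}\Big).
\end{equation}
\end{rema}

\begin{defi}
\label{R_def}
Take $s=1$. For $\beta=(f,\epsilon)$, put $H_\beta=\bigotimes_iH_{f_i}$. For a type
$\ub=(\beta^1,\dots,\beta^t)$, put $H_\ub=\bigotimes_kH_{\beta^k}$. Write
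$y^k_{i,1},y^k_{i,2},\dots$ for the variables of the $k$-th factor at the
vertex~$i$, and set
$$
D_\ub=\prod_{k<l}\Big(\prod_{i,j}\prod_{u,v}(y^l_{j,v}-y^k_{i,u})^{a_{ij}}\cdot
\prod_{j,v}(y^l_{j,v})^{n_j\epsilon^k}\Big)\in H_\ub .
$$
Define the graded ring
$$
R_\beta=H_\beta\Big/\sum_{\ub\neq(\beta)}\partial(D_\ub H_\ub).
$$
\end{defi}

\begin{rema}
\label{Chow_rem}
Over any field, $H_\beta$ is the Chow ring of $\fM^{(1)}_\beta$, and
$f\mapsto\partial(D_\ub f)$ is the push-forward along $p_\ub$. The excision
sequences for the strata therefore give $R_\beta=\CH^*(\fM^{(1),\sst}_\beta)$. This
is the tautological presentation of \cite{ES,FR}.
\end{rema}

The next lemma is an algebraic form of an argument of Atiyah and Bott~\cite{AB}.

\begin{lemm}
\label{nzd_lem}
For every abelian group $W$, multiplication by $D_\ub$ is injective on
$W\hot\bigotimes_kR_{\beta^k}$.
\end{lemm}

\begin{proof}
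Since $D_\ub$ is homogeneous, it is enough to treat
$W'=W\otimes\bigotimes_kR_{\beta^k}$. For each $k$ with $\epsilon^k=0$, add a new
indeterminate $t_k$ to all the variables $y^k_{i,u}$. For such $k$, the polynomials
$D$ and the denominators in $\partial$ which define $R_{\beta^k}$ involve only
differences of variables. So this substitution descends to a ring homomorphism
$R_{\beta^k}\to R_{\beta^k}[t_k]$. Together these give a map
$\phi:W'\to W'[(t_k)_k]$, and $\phi$ is injective because setting all $t_k=0$ is a
retraction.

At most one index $k$ has $\epsilon^k=1$. Hence every linear factor of $D_\ub$
becomes, up to sign, a monic polynomial in one of the $t_k$. So the image of $D_\ub$
acts injectively on $W'[(t_k)_k]$. If $D_\ub x=0$, then $\phi(x)=0$ and $x=0$.
\end{proof}

For $\alpha=(f,\epsilon)$, consider the line bundle
\begin{equation}
\label{L_eq}
L_\alpha=\bigotimes_{i\in I}(\det E_i)^{\otimes\ell_i(f)},\qquad
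\ell_i(f)=f_i+\sum_ja_{ij}f_j .
\end{equation}
It is a square when $\alpha$ is even.

\begin{prop}
\label{HN_prop}
Take $s=2$. Let $\cY$ be a stack and $M$ a line bundle on~$\cY$.
\begin{enumerate}[\indent(a)]
\item If $\alpha$ is not even, then
$\W^*(\cY\times\fM^{(2),\sst}_\alpha,M\boxtimes L_\alpha)=0$.
\item If $\alpha$ is even with half $\beta$, then restriction from
$\W^*(\cY\times\fM^{(2)}_\alpha,M)=\W^*(\cY,M)\hot H_\beta$ induces an isomorphism
$$
\W^*(\cY,M)\hot R_\beta\ \xrightarrow{\ \sim\ }\ \W^*(\cY\times\fM^{(2),\sst}_\alpha,M).
$$
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $|f|+\epsilon$, for all $\cY$ and $M$ at once. Let
$\ua\neq(\alpha)$ be a type. In the sequence (W2) for the twist
$M\boxtimes L_\alpha$, its stratum contributes the group
$$
W_\ua=\W^*\Big(\cY\times\prod_k\fM^{\sst}_{\alpha^k},\
M\boxtimes(L_\alpha\otimes\det N_\ua)\Big).
$$

We first show that $W_\ua=0$ if some $\alpha^k$ is not even. Take the first
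such~$k$. By \eqref{normal_eq} and \eqref{terms_eq}, the exponent of $\det E^k_i$ in
$L_\alpha\otimes\det N_\ua$ is congruent modulo $2$ to
$$
\ell_i(f)+\sum_{l>k}\ell_i(f^l)+\sum_{l<k}\Big(f^l_i+\sum_ja_{ji}f^l_j\Big).
$$
The framing does not contribute, because $s=2$. Since $f^l$ is even for $l<k$, this
sum is congruent to $\ell_i(f^k)$. So the twist on the $k$-th factor is
$L_{\alpha^k}$, up to a square. Apply (a) for $\alpha^k$, with the other factors
absorbed in~$\cY$. This gives $W_\ua=0$.

\smallbreak
\noindent\textit{(a).} Every type for $\alpha$ has a term which is not even. By the
above and (W2), the group in (a) is equal to
$\W^*(\cY\times\fM_\alpha,M\boxtimes L_\alpha)$, hence to
$\W^*(\cY\times BG_f,M\boxtimes L_\alpha)$. As $Q$ has no oriented cycle, there is a
vertex $i$ with $f_i$ odd and with no arrow to a vertex $j$ with $f_j$ odd. Then
$\ell_i(f)$ is odd, and the group vanishes by Theorem~\ref{BGL_thm}\,(a).

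\smallbreak
\noindent\textit{(b).} Put $W=\W^*(\cY,M)$. Only the types $\ua$ with even terms
contribute. Let $\ub$ be the half of such a type. By \eqref{terms_eq}, the rank of
$N_\ua$ is divisible by $4$ and its determinant is a square. Applying (b) to each
factor in turn, we find that restriction from $[V^+_\ua/P_\ua]$ to the stratum is
the canonical surjection
\begin{equation}
\label{surj_eq}
W\hot H_\ub\longrightarrow W\hot\bigotimes_kR_{\beta^k}=W_\ua .
\end{equation}
By Lemma~\ref{Euler_lem} and Theorem~\ref{BGL_thm}\,(b), we have
$e(V_\alpha/V^+_\ua)\doteq D_\ub$. This class acts injectively on $W_\ua$ by
Lemma~\ref{nzd_lem}. By \eqref{normal_eq} it is a multiple of $e(N_\ua)$, so
$e(N_\ua)$ acts injectively as well. The sequence (W2) therefore breaks into short
exact sequences
$$
0\longrightarrow W_\ua\longrightarrow\W^*(\cY\times\fM_{\leq\ua},M)
\longrightarrow\W^*(\cY\times\fM_{<\ua},M)\longrightarrow0 .
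$$
Hence restriction from $W\hot H_\beta$ to the semistable locus is surjective, and
its kernel has a filtration with quotients $W_\ua$.

By base change, the image of $(p_\ua)_*$ restricts to zero on $\fM_{<\ua}$. By base
change and \eqref{surj_eq}, it restricts onto the subgroup $W_\ua$ on
$\fM_{\leq\ua}$. So the kernel is the sum of the images of the $(p_\ua)_*$, over
the types $\ua\neq(\alpha)$ with even terms. Now $p_\ua$ is the inclusion of the
zero locus of the tautological section of $V_\alpha/V^+_\ua$ on $[V_\alpha/P_\ua]$,
followed by a base change of $BP_\ua\to BG_f$. By Lemma~\ref{push_lem}, we get
$(p_\ua)_*(x)=\partial(D_\ub\,ux)$ for a unit~$u$. Its image is thus
$\partial\big(D_\ub\cdot(W\hot H_\ub)\big)$. The quotient of $W\hot H_\beta$ by the
sum of these images is $W\hot R_\beta$, by right exactness.
\end{proof}

\section{Main results}
\label{main_sec}

We return to Notation~\ref{group_not}. Let $V^{\sst}$ be the open set of points
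where some polynomial $F$ with $F(gv)=\theta(g)^mF(v)$, $m>0$, does not vanish. We
assume that $\bG$ acts freely on $V^{\sst}$. Then $V^{\sst}\to V^{\sst}/\bG$ is a
$\bG$-torsor over a smooth variety, and every line bundle on this variety descends
from a character of~$\bG$.

For each class $\gamma$ in the finite set $H^1(\bbR,\bG)$, twisting by a cocycle
gives a group $\bG_\gamma$ and a representation $V_\gamma$, with the same characters
and the same quotient. We write $K_\gamma$ and $\fp_\gamma$ for the corresponding
data. The real locus decomposes into open and closed subsets:
\begin{equation}
\label{forms_eq}
(V^{\sst}/\bG)(\bbR)=\coprod_{\gamma\in H^1(\bbR,\bG)}
V^{\sst}_\gamma(\bbR)/\bG_\gamma(\bbR).
\end{equation}

The following real form of the Kempf--Ness theorem is well known; compare~\cite{RS}.

\begin{lemm}
\label{KN_lem}
The set $Z$ lies in $V^{\sst}(\bbR)$, and $Z/K\to V^{\sst}(\bbR)/\bG(\bbR)$ is a
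homeomorphism.
\end{lemm}

\begin{proof}
Let $U\subset\bG(\bbC)$ be the maximal compact subgroup with Lie algebra
$\fk\oplus i\fp$, so that $U\cap\bG(\bbR)=K$. Let $Z_\bbC\subset V\otimes\bbC$ be
defined by $\langle\xi v,v\rangle=\theta(\xi)$ for all $\xi\in i\fk\oplus\fp$, using
the hermitian extension of the scalar product. For $v$ real, the equations with
$\xi\in i\fk$ hold automatically. So $Z$ is the set of real points of $Z_\bbC$. By
\cite[Thm.\,6.1]{King}, the set $Z_\bbC$ lies in $V^{\sst}(\bbC)$ and meets each
orbit there in one $U$-orbit.

Let $v\in V^{\sst}(\bbR)$. As the action is free, the elements $g$ with
$g^{-1}v\in Z_\bbC$ form a single coset $\exp(\xi)U$, with a unique
$\xi\in i\fk\oplus\fp$. This coset is stable under complex conjugation, so
$\xi\in\fp$. Hence $\bG(\bbR)v$ meets $Z$ in exactly one $K$-orbit, and our map is a
continuous bijection. The equations of $Z$ are independent at each $v\in Z$, since
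$\xi v\neq0$ for $\xi\neq0$. So both sides are manifolds of dimension
$\dim V-\dim\bG$, and we conclude by invariance of domain.
\end{proof}

\begin{theo}
\label{main_thm}
Let $k$ be $\bbZ[\half]$, $\bbQ$ or $\bbR$. Let $X$ be a smooth projective
$k$-scheme with $X_\bbR=V^{\sst}/\bG$ as above. Let $L$ be a line bundle on $X$, and
let $\lambda$ be a character from which $L_\bbR$ descends. Let $\bbR_L$ be the
orientation local system of $L(\bbR)$. Then
\begin{equation}
\label{main_eq}
H^j(X(\bbR);\bbR_L)\ \cong\bigoplus_{\gamma\in H^1(\bbR,\bG)}
H^{j+\dim\fp_\gamma}\big(C(\bG_\gamma,V_\gamma,\theta;\,
\lambda|_{K_\gamma}\otimes\det\fp_\gamma)\big).
\end{equation}
If $b_j(L)$ denotes the dimension of this space, then for every regular noetherian
separated $k$-scheme $S$ of finite Krull dimension,
$$
\W^i(X_S,L)\otimes\bbQ\ \cong\ \bigoplus_j\big(\W^{i-j}(S)\otimes\bbQ\big)^{b_j(L)}.
$$
\end{theo}

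\begin{proof}
The group $K$ acts freely on $Z$, and the local system $\bbR_L$ on $Z/K$ is the one
attached to $\lambda|_K$. Since $X(\bbR)$ is compact, \eqref{main_eq} follows from
\eqref{forms_eq}, Lemma~\ref{KN_lem} and Theorem~\ref{level_thm}, applied to each
pair $(\bG_\gamma,V_\gamma)$.

The real spectrum of $k$ is a point. By Bachmann's theorem~\cite{Bachmann}, real
realization is therefore an equivalence from $\SH(k)[\half,\eta^{-1}]$ to the
topological stable homotopy category with $2$ inverted. It sends
$\Sigma^{-2,-1}\Th_X(L)$ to the desuspended Thom space of $L(\bbR)$. Rationally,
this is a sum of spheres, with $b_j(L)$ spheres of dimension~$j$. Thus
$$
\Sigma^{-2,-1}\Th_X(L)\ \cong\ \bigoplus_j(\Sigma^{j,0}\mathbf 1)^{b_j(L)}
\qquad\text{in }\SH(k)[\eta^{-1}]_\bbQ .
$$
Pull this isomorphism back to $S$ and take maps into the $\eta$-periodic spectrum
$\KW\otimes\bbQ$. Both sides come from compact objects, so \eqref{rep_eq} gives the
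result.
\end{proof}

Now take $Q$, $n$ and $\theta$ as in Section~\ref{HN_sec}. Let $d\in\bbN^I$ and put
$c=\theta(d)$. Call $\theta$ \emph{generic} if $\theta(f)\neq0$ for all non-zero
$f\leq2d$. In that case, semistable representations of dimension $(sd,1)$ are stable
for $s=1,2$. So
$$
X=\fM^{(2),\sst}_{(2d,1)}\qquad\text{and}\qquad Y=\fM^{(1),\sst}_{(d,1)}
$$
are smooth projective schemes, the moduli spaces of framed
representations~\cite{King}. By Remark~\ref{Chow_rem}, the Chow ring of $Y$ over a
field does not depend on the field. We denote it by $\CH^*(Y)$.

\begin{theo}
\label{half_thm}
Let $\theta$ be generic. For every regular noetherian separated
$\bbZ[\half]$-scheme $S$ of finite Krull dimension, there is an isomorphism of
$\W^*(S)$-algebras
$$
\W^*(S)\otimes\CH^*(Y)\ \xrightarrow{\ \sim\ }\ \W^*(X_S),
$$
where all of $\CH^*(Y)$ is placed in shift~$0$. It sends the Chern classes of the
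tautological bundles on $Y$ to the Pontryagin classes of the tautological bundles
on~$X$. In particular, $\W^*(X_S)$ is a free $\W^*(S)$-module.
\end{theo}

\begin{proof}
Apply Proposition~\ref{HN_prop}\,(b) with $\cY=S$ and $\alpha=(2d,1)$. The
isomorphism is multiplicative because it is induced by a restriction map. By
Remark~\ref{Chow_rem}, we have $R_{(d,1)}=\CH^*(Y)$. This ring vanishes in large
degrees, so the completion has no effect. It is a finitely generated free abelian
group by~\cite{KingWalter}.
\end{proof}

\section{Corollaries and examples}
\label{final_sec}

Let $Q$ be a quiver without oriented cycles and $d$ a non-zero dimension vector.
Suppose that $\theta(d)=0$ and that $\theta(f)\neq0$ for all $0<f<d$. Let $M$ be the
fine moduli space of $\theta$-stable representations of $Q$ of dimension $d$,
without framing. Let $U_i$ be the bundles of a universal family.

For $m\geq0$ and $t\in\bbZ/2$, let $P(m,t)$ be the space of polynomials on
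$\mathfrak{so}(m)$ on which $\mathrm O(m)$ acts by $\det^t$. Let $x_1,\dots,x_a$ be
coordinates on a Cartan subalgebra, where $a=\lfloor m/2\rfloor$. Then
$$
P(m,0)=\bbR[x_1^2,\dots,x_a^2]^{\mathfrak S_a},\qquad
P(2a,1)=x_1\cdots x_a\,P(2a,0),\qquad P(2a+1,1)=0 .
$$

\begin{coro}
\label{quiver_cor}
Let $L=\bigotimes_i(\det U_i)^{\otimes\lambda_i}$ with $\sum\lambda_id_i=0$. Define
a complex by
$$
C^r=\bigoplus_{(f^0,\dots,f^r)}\ \bigotimes_{k=0}^r\bigotimes_{i\in I}P(f^k_i,t^k_i).
$$
The sum runs over the sequences of non-zero dimension vectors with sum $d$ such that
$\theta(f^0+\dots+f^k)>0$ for all $k<r$, and
$$
t^k_i=\lambda_i+d_i+1+\sum_{l\geq k}\sum_ja_{ij}f^l_j+\sum_{l\leq k}\sum_ja_{ji}f^l_j .
$$
The differential splits one term $f^k$ into $(f',f'')$, restricts polynomials, and
multiplies by the Pfaffian of
$\bigoplus_{i,j}\Hom(\bbR^{f''_i},\bbR^{f'_j})^{a_{ij}}$, with the signs of
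Definition~\ref{complex_def}. Place a polynomial of degree $h$ in degree
$$
r+2h+\sum_{k\leq l}\sum_{i,j}a_{ij}f^k_if^l_j+1-\sum_i\binom{d_i+1}{2}.
$$
Then $H^j(M(\bbR);\bbR_L)\cong H^j(C)$, and $\W^*(M_S,L)\otimes\bbQ$ is a free
module over $\W^*(S)\otimes\bbQ$, with $\dim H^j(C)$ generators of shift $j$ for
each~$j$.
\end{coro}

\begin{proof}
We apply Theorem~\ref{main_thm} to $\bG=G_d/\Gm$. The hypothesis on $\theta$ forces
$d$ to be indivisible. So $\bG$ is a direct factor of $G_d$ and $H^1(\bbR,\bG)$ is
trivial. The space $\fp$ consists of the tuples of symmetric matrices modulo scalars.
Its dimension is $\sum\binom{d_i+1}2-1$ and its determinant is
$\prod_i\det_i^{d_i+1}$.

An adapted fan is obtained by recording the relative order of all $|d|$ eigenvalues
of $\xi\in\fa^+$. Its cones correspond to the sequences $(f^0,\dots,f^r)$ of
multiplicities of the distinct eigenvalues, listed in decreasing order. The values
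of $\theta$ on the natural generators of such a cone are the $\theta(f^0+\dots+f^k)$
for $k<r$. The group $K_\sigma$ is $\prod\mathrm O(f^k_i)$ modulo $\pm1$, and
$$
V_\sigma=\bigoplus_{k\leq l}\bigoplus_{i,j}\Hom(\bbR^{f^k_i},\bbR^{f^l_j})^{a_{ij}}.
$$
The formulas follow by taking its dimension and its determinant.
\end{proof}

Sequences of this kind also index Reineke's formula for the Betti numbers of
$M(\bbC)$ \cite{Reineke}, which is an alternating sum.

\begin{coro}
\label{vanish_cor}
Suppose that $M$ has odd dimension, and let
$L=\bigotimes_i(\det U_i)^{\otimes\ell_i(d)}$ with $\ell_i$ as in \eqref{L_eq}.
Then $\W^*(M_S,L)=0$.
\end{coro}

\begin{proof}
The universal family identifies $\fM^{(2),\sst}_{(d,0)}$ with $M\times B\Gm$. The
line bundle $L_{(d,0)}$ becomes the product of $L$ with the character of weight
$\sum_id_i\ell_i(d)$. This weight is congruent to $1-\dim M$, hence even. So
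$\W^*(M_S\times B\Gm,L)=0$ by Proposition~\ref{HN_prop}\,(a), and $\W^*(M_S,L)$ is a
direct summand of this group.
\end{proof}

\begin{exam}
\label{Gr_exa}
Let $\bG=\GL_d$, $V=\Hom(\bbR^n,\bbR^d)$ and $\theta=\det$, with $n\geq1$. The
quotient is a Grassmannian. Take the fan which records the order and the signs of
the eigenvalues of $\xi$. A cone lies in $\Sigma^\theta$ exactly when no eigenvalue
is negative. Such a cone is given by the multiplicities $m_1,\dots,m_r\geq1$ of the
positive eigenvalues and the multiplicity $m_0\geq0$ of zero. For $\chi=\det^t$, its
term is
$$
P(m_1,t)\otimes\dots\otimes P(m_r,t)\otimes P(m_0,t+n).
$$

Let $\cA_t$ be the graded dual of $\bigoplus_mP(m,t)$, with the product dual to
restriction. Let $\psi_j$ be dual to $x^j\in P(2,j)$ and let $\varphi$ be dual to
$1\in P(1,0)$. Then
$$
\cA_1=\bbR[\psi_1,\psi_3,\dots],\qquad
\cA_0=\bbR[\varphi,\psi_2,\psi_4,\dots],\qquad\psi_0=\varphi^2 .
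$$
The sum over all $d$ of the Pfaffian complexes is dual to the bar complex computing
$\Tor^{\cA_t}(\bbR,\cA_{t+n})$. The module structure is dual to multiplication by the
$n$-th power of the Pfaffian. It sends $\psi_j$ to $\psi_{j-n}$ for $j\geq n$, and it
kills $\varphi$ and the other $\psi_j$. By the Koszul resolution, this $\Tor$ is the
tensor product of
\begin{itemize}
\item the exterior algebra on the $\psi_j$ with $0<j<n$ and $j\equiv t$ modulo $2$,
\item the exterior algebra on $\varphi$, if $t$ is even,
\item the ring $\bbR[\varphi]/(\varphi^2)$, if $t+n$ is even.
\end{itemize}
Each $\psi_j$ counts for $2$ in $d$, and each $\varphi$ counts for~$1$. For $0<d<n$,
the two values of $t$ together give dimension $2\binom{d'+e'}{d'}$, where
$d'=\lfloor d/2\rfloor$ and $e'=\lfloor(n-d)/2\rfloor$. This is the number of even
Young diagrams found in~\cite{BC}.
\end{exam}

\begin{exam}
If $\bG$ is a split torus, then $K$ is finite and each $A_\sigma$ has dimension at
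most one. The map $\rho_{\sigma\tau}$ is zero unless $V_\sigma=V_\tau$. So the
Pfaffian complex is a direct sum of relative simplicial cochain complexes, indexed
by sets of weights, as in the formula of~\cite{ST}.
\end{exam}

\begin{exam}
Let $Q$ have four sources, each with one arrow to a common sink. Let $d$ be $1$ at
the sources and $2$ at the sink, and let $n$ be $1$ at the sink and $0$ elsewhere.
For a suitable generic $\theta$, the space $Y$ is the moduli space of five points on
$\bbP^1$, that is, the del Pezzo surface of degree five. Then $X$ is a smooth
projective variety of dimension~$8$. Its Witt ring $\W^0(X_S)$ is free of rank $7$
over $\W^0(S)$, and its multiplication is that of the Chow ring of the surface.
\end{exam}

\begin{rema}
We have not determined the torsion of the Witt groups outside the cases of
Theorem~\ref{half_thm} and Corollary~\ref{vanish_cor}. Lemma~\ref{dual_lem} and the
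geometric part of Lemma~\ref{total_lem} hold with any coefficients, but
Lemma~\ref{formal_lem} uses differential forms. Freeness cannot be expected in
general, since real toric manifolds can have odd torsion in their
cohomology~\cite{CP}. For quivers, the complex of Corollary~\ref{quiver_cor} has an
evident integral form. We do not know whether that form computes the cohomology of
the Witt sheaf.
\end{rema}

\end{document}
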